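\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textsc{Quantum Reflection and Small Instantons:\\[2pt]
Linear Unbounded Potential}}

\vspace{1cm}
\textbf{Abstract}
\end{center}

We study the decay of a false vacuum in a quartic well joined to a linear
unbounded potential of dimensionless slope $\lambda_-$. As
$\lambda_-\to\infty$ the Coleman instanton gives an infinite rate, whereas the
new instantons of Mukhanov, Rabinovici and Sorin give a constant rate which
contains an undetermined parameter. We solve this limit without a semiclassical
approximation, on a periodic spatial lattice of arbitrary fixed spacing and
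size. We prove that the survival probability becomes exactly exponential and
that the rate \emph{vanishes} as $\lambda_-^{-1/3}$, because the wave
functional is reflected by the steep drop. The coefficient is an explicit
multiple of an expectation value in a stable theory. We bound it uniformly in
the volume and find its exact exponent at weak coupling. We also obtain a bound
on the lifetime which holds for every potential beyond the barrier.

\section{Introduction}

The lifetime of a metastable vacuum matters in subjects ranging from phase
transitions to cosmology. Its calculation in field theory began with the
thin-wall bubbles of \cite{Kobzarev} and was made systematic by Coleman
\cite{Coleman}. In his approach one solves
\begin{equation}
\ddot\varphi+\frac3\varrho\,\dot\varphi=V'(\varphi),\qquad
\varphi(\infty)=\varphi_0,\qquad\dot\varphi(0)=0,
\end{equation}
where $\varrho$ is the Euclidean radius and $\varphi_0$ is the false vacuum.
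The rate per unit volume is then estimated as
$\Gamma\simeq\varrho_0^{-4}e^{-S_I}$, with $\varrho_0$ and $S_I$ the size and
the action of the solution.

If the potential drops very steeply beyond the barrier, both $\varrho_0$ and
$S_I$ tend to zero and this estimate diverges. Mukhanov, Rabinovici and Sorin
\cite{MRS1} proposed to discard the classical solution wherever
$|\dot\varphi|$ lies below the fluctuation level $\sigma/\varrho^2$, with
$\sigma$ of order unity. They obtained new instantons with a quantum core and a
finite rate. The construction was extended to other potentials and dimensions
in \cite{MRS2,MS}. Espinosa and Huertas \cite{EH} disputed it: the
pseudo-bounces of \cite{Espinosa} have lower action, and in their view nothing
prevents decay through the discarded configurations. Both sides work with
classical configurations, whose action in the steep limit is of order unity or
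less. Two questions therefore remain, namely,

\textit{a}) does the quantum evolution really exclude instantaneous decay,

\textit{b}) if it does, what is the rate for a very steep potential?

In this paper we answer both from the Schr\"odinger equation, for the potential
of \cite{MRS1} regularized on a lattice of spacing $a$. Our main result is an
exponential decay law, exact as $\lambda_-\to\infty$ at fixed spacing and
volume, with the rate per unit volume
\begin{equation}
\Gamma=c_0\,\frac{\langle V'(\varphi)\rangle_\Omega}
{\lambda_-^{1/3}\,a^2\varphi_0}\,,\qquad
c_0=\frac{\sqrt3}{2^{1/3}}\,\frac{\Ai(0)}{|\Ai'(0)|}\approx1.886\,.
\label{main}
\end{equation}
Here $\Omega$ is the vacuum of the theory with a hard wall at the top of the
barrier, which does not depend on $\lambda_-$. The precise statement is
(\ref{law}).

The mechanism is reflection by a downward step. For one particle on a
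rectangular plateau it was established by Garrido, Goldstein, Lukkarinen and
Tumulka \cite{GGLT}, whose work is the closest predecessor of (\ref{main})
known to us. For a field there are two further difficulties. The edge of the
plateau is a surface with corners in configuration space. Also, the gradient
energy pulls the escaped field back, so that an outgoing boundary condition has
to be derived. We derive it by adapting the differential inequality method of
Mourre \cite{Mourre}. Our estimates of $\langle V'\rangle_\Omega$ borrow
techniques from the theory of entropic repulsion \cite{wall}.

\section{The model}

The potential of \cite{MRS1} is
\begin{equation}
V(\varphi)=\begin{cases}
\lambda_-\varphi_0^3\,\varphi+\frac{\lambda_+}4\varphi_0^4,&\varphi<0,\\[2pt]
\frac{\lambda_+}4(\varphi-\varphi_0)^4,&\varphi>0,
\end{cases}\label{V}
\end{equation}
with $\lambda_\pm,\varphi_0>0$. Since $V''$ contains a delta function, even the
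one-loop counterterm $(V'')^2$ is undefined, and the quantum theory has to be
specified together with a regulator. We keep time continuous and take a
periodic cubic lattice with $N=L^3$ sites, $L\ge3$. Let us set $\hbar=1$ and
\begin{equation}
q_x=a\varphi_x,\quad b=a\varphi_0,\quad\lambda=\lambda_+,\quad
F=\lambda_-b^3,\quad\varepsilon=(2F)^{-1/3}.
\end{equation}
With time measured in units of $a$, the Hamiltonian on $L^2(\mathbb R^N)$ is
\begin{gather}
H=-\tfrac12\nabla^2+\VV,\qquad\VV=W-Fr,\label{H}\\
W=\tfrac12\,q\cdot Kq+\frac\lambda4\sum_x\big(\max(q_x,0)-b\big)^4,\qquad
r=\sum_x\max(-q_x,0).\notag
\end{gather}
Here $\nabla$ has the components $\partial_x=\partial/\partial q_x$. The matrix
$K$ is minus the lattice Laplacian. Its eigenvalues are
$\omega_k^2=4\sum_i\sin^2(k_i/2)$, and it annihilates constant fields. As
$\VV\ge-C|q|$, the operator $H$ is essentially self-adjoint \cite{RS}, so the
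evolution is unitary and unambiguous. The configurations which have nowhere
crossed the barrier form the orthant $D=\{q:\ q_x>0\text{ for all }x\}$.

\section{The Coleman Instanton and the Quantum Core}

Let us recall the two semiclassical predictions, both computed in \cite{MRS1}.
For $\lambda_-\gg\lambda_+$ the Coleman instanton has
$\varrho_0^2\simeq8/(\lambda_-\varphi_0^2)$ and
$S_I\simeq32\pi^2/(3\lambda_-)$. The instantons with a quantum core have
$\varrho_0\gtrsim\sigma/(4\varphi_0)$. As $\lambda_-\to\infty$ they give,
respectively,
\begin{equation}
\Gamma_{\rm Coleman}\sim\lambda_-^2\varphi_0^4,\qquad
\Gamma_{\rm core}\sim\varphi_0^4\exp\big(-\pi^2\sigma^2/16\big).\label{old}
\end{equation}
The second expression is offered in \cite{MRS1} only as a rough estimate, since
the bubble contains about one quantum. We will not use either formula in the
derivations below.

\section{Quantum Fluctuations}

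We take as the false vacuum the normalized ground state $\Omega$ of
$-\frac12\nabla^2+W$ in $D$ with Dirichlet conditions, extended by zero. Its
energy is denoted by $E_0$. If we write $\Omega=u\prod_xq_x$ in $D$, then
\begin{equation}
-\tfrac12\nabla^2u-\sum_x\gamma_x+(\widetilde W-E_0)\,u=0,\qquad
\gamma_x=\frac{\partial_xu}{q_x},\label{u}
\end{equation}
where $\widetilde W(q)=W(|q_1|,\dots,|q_N|)$. This is the ground state equation
in $\mathbb R^{3N}$ for a function of $N$ three-dimensional radii $q_x$. The
potential is locally Lipschitz and grows polynomially at infinity. By
positivity and decay of ground states \cite{RS} and by Schauder estimates, the
even extension of $u$ to $\mathbb R^N$ is strictly positive and $C^2$.
Moreover, $u$, its first two derivatives, and hence $\gamma_x$, decay faster
than any exponential. In particular the corners of $D$ cause no singularities.

The decay rate will be expressed through the force on the wall per site,
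\begin{equation}
\PP=\frac12\int_{q_x=0}(\partial_x\Omega)^2>0,\label{P}
\end{equation}
where the integral runs over a face of $D$. Multiplying the eigenvalue equation
by $\partial_x\Omega$ and integrating gives
$\PP=\langle\partial_xW\rangle_\Omega$. Translation invariance and the
Hellmann--Feynman formula then yield
\begin{equation}
\PP=\lambda\big\langle(q_x-b)^3\big\rangle_\Omega
=a^3\langle V'(\varphi)\rangle_\Omega=-\frac1N\frac{dE_0}{db}.\label{HF}
\end{equation}

To estimate $\PP$ we compare with the stable quartic theory. Let
$\xi_x=q_x-b$, and let $\Phi$ be the ground state, with energy $E_+$, of
\[
H_+=-\tfrac12\nabla^2+W_+,\qquad
W_+=\tfrac12\,\xi\cdot K\xi+\frac\lambda4\sum_x\xi_x^4,\qquad\xi\in\mathbb R^N.
\]
Averages and probabilities without a subscript refer to $\Phi^2$, and
$v=\langle\xi_x^2\rangle$. In this section $C$ denotes absolute constants. By
the Trotter formula $\Phi^2$ is a limit of time slices of ferromagnetic lattice
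$\varphi^4$ measures with convex action. It therefore inherits the following
inequalities.
\begin{itemize}
\item Increasing functions of $\xi$ are positively correlated (FKG), and
$\langle\xi_x\xi_y^3\rangle\ge v\langle\xi_x\xi_y\rangle$ (Griffiths)
\cite{Simon}.
\item $\langle e^{s\xi_x}\rangle\le e^{s^2v/2}$ for real $s$ \cite{Newman}, so
that $\Prob(\xi_x<-y)\le e^{-y^2/2v}$ for $y\ge0$.
\item The variance of a normalized Fourier mode with $k\ne0$ does not exceed
its free value $1/(2\omega_k)$ \cite{BL}.
\end{itemize}
Furthermore, on $D$ the potential $W$ is jointly convex in $(q,b)$. Marginals
of log-concave functions are log-concave \cite{BL}, so the Trotter formula
shows that $E_0$ is convex in $b$. Thus $\Delta(b)=(E_0-E_+)/N$ is nonnegative
and convex, and (\ref{HF}) implies, for $0<h<b$,
\begin{equation}
\frac{\Delta(b)-\Delta(2b)}b\le\PP\le\frac{\Delta(b-h)}h.\label{convex}
\end{equation}

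\textit{The size of the fluctuations.} Only the zero mode
$X=N^{-1/2}\sum_x\xi_x$ needs a separate argument. Let $\Pi$ be its momentum.
The virial theorem and the Griffiths inequality give
\[
\langle\Pi^2\rangle=\frac\lambda N\sum_{x,y}\langle\xi_x\xi_y^3\rangle
\ge\lambda v\langle X^2\rangle.
\]
The moments $m_n=\langle X(H_+-E_+)^nX\rangle$ obey the sum rules
$m_1=\frac12$, $m_2=\langle\Pi^2\rangle$ and
$m_3=\frac12\langle\partial_X^2W_+\rangle=\frac32\lambda v$. From
$m_2^2\le m_1m_3$ we obtain $\langle X^2\rangle^2\le3/(4\lambda v)$. Since
$v\ge\langle X^2\rangle/N$, it follows that
$(\langle X^2\rangle/N)^3\le3/(4\lambda N^2)$. Adding the other modes we find
\begin{equation}
v\le\bar v\equiv\frac1N\sum_{k\ne0}\frac1{2\omega_k}
+\Big(\frac3{4\lambda N^2}\Big)^{1/3}.\label{vbar}
\end{equation}
When $N$ and $\lambda N^2$ tend to infinity,
\[
\bar v\to G\equiv\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\frac1{2\omega_k}
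\approx0.228.
\]

\textit{Upper bound on the force.} Let $c(\xi)$ rise linearly from $0$ at $-b$
to $1$ at $-b+h$, with $h\le b$, and be constant elsewhere. The trial state
$\Phi\prod_xc(\xi_x)$ gives
\[
\Delta(b)\le\frac{\langle c'(\xi_0)^2\,Y\rangle}{2\langle c(\xi_0)^2\,Y\rangle},
\qquad Y=\prod_{x\ne0}c(\xi_x)^2.
\]
The functions $Y$ and $c^2$ are increasing, and $\langle c^2\rangle\ge\frac12$
by symmetry. Also, $c'^2$ is bounded by the decreasing function
$h^{-2}\mathbf 1_{\xi_0<-b+h}$. Applying FKG to the numerator and the
denominator we obtain
\begin{equation}
\Delta(b)\le h^{-2}\exp\big(-(b-h)^2/2\bar v\big).\label{Dup}
\end{equation}
The choice $h=\bar v/b$ in (\ref{convex}) and (\ref{Dup}) now gives, for all
$N$ and $\lambda$,
\begin{equation}
\PP\le e^2\,(b/\bar v)^3\,e^{-b^2/2\bar v}\qquad\text{if }b^2\ge2\bar v.
\label{Pup}
\end{equation}

\textit{The exponent is exact at weak coupling.} We claim that
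\begin{equation}
\ln\PP=-\big(1+o(1)\big)\,\frac{b^2}{2G}\label{Pexp}
\end{equation}
along any sequence of parameters with
\begin{equation}
b\to\infty,\qquad\lambda b^2\to0,\qquad b^{-2}\ln\lambda\to0,\qquad
\lambda N^2\to\infty.\label{regime}
\end{equation}
The volume may grow arbitrarily fast. By (\ref{convex})--(\ref{Pup}) it is
enough to show that $\ln\Delta(b)\ge-(1+o(1))\,b^2/2G$.

Consider the soft wall $H_s=H_++\lambda\sum_x\max(-\xi_x-b,0)$. Its ground
state energy satisfies $E_s\le E_0$. Using its ground state as a trial state
for $H_+$ we get
\begin{equation}
\Delta(b)\ge\lambda\Prob_s(\xi_0\le-b-1).\label{soft}
\end{equation}
We also have
$E_s\ge\frac12\sum_k\omega_k+\frac14N\lambda\langle\xi_0^4\rangle_s$. On the
other hand, take the Gaussian state which is the free vacuum for $k\ne0$ and
has $\langle X^2\rangle=N$. It gives
$E_s\le\frac12\sum_k\omega_k+1/(8N)+CN\lambda$. Hence
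$\langle\xi_0^4\rangle_s\le C$ once $\lambda N^2\ge1$.

In the stationary Euclidean path measure of $H_s$, let $\mathcal B$ be the
event $\xi_0(0)\le\sqrt b$. Its probability is $p\ge1-C/b^2$. Take a smooth
function $\zeta_x(\tau)$ of compact support on $\mathbb Z^3\times\mathbb R$
with $\zeta_0(0)=1$, and put $b'=b+1+\sqrt b$. Let
$\delta S=S[\xi-b'\zeta]-S[\xi]$ be the change of the Euclidean action.
Shifting the integration variable (the Cameron--Martin formula) gives
\[
\langle e^{-\delta S}\rangle_s=1,\qquad
\Prob_s(\xi_0\le-b-1)=\langle\mathbf 1_{\mathcal B}\,e^{-\delta S}\rangle_s.
\]
The first identity and $-\delta S\le e^{-\delta S}$ imply
$\langle\mathbf 1_{\mathcal B}\,\delta S\rangle_s\le\langle\delta S\rangle_s+1$.
By Jensen's inequality,
\begin{equation}
\Prob_s(\xi_0\le-b-1)\ge p\,\exp\big(-(\langle\delta S\rangle_s+1)/p\big).
\label{jensen}
\end{equation}
The cross terms of the free action average to zero, because
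$\langle\xi_x(\tau)\rangle_s$ is constant. With the bound on the fourth moment
this leaves
\[
\langle\delta S\rangle_s\le b'^2I[\zeta]+C_\zeta\,\lambda b'^4,\qquad
I[\zeta]=\frac12\int\big(|\partial_\tau\zeta|^2+\zeta\cdot K\zeta\big)d\tau.
\]
The free Euclidean propagator at coincident points equals $G$. Hence
$\inf I=1/2G$, and the infimum is approached by cutting off and smoothing the
propagator divided by $G$. We insert (\ref{jensen}) into (\ref{soft}), take the
limit (\ref{regime}) at fixed $\zeta$, and then let $I[\zeta]\to1/2G$. This
proves (\ref{Pexp}).

\section{Quantum Reflection}

We now fix $N$, $b$ and $\lambda$, with no smallness assumption, and let
$\lambda_-\to\infty$, that is, $\varepsilon\to0$. Define
\begin{equation}
\ell=e^{i\pi/3}\frac{\Ai(0)}{|\Ai'(0)|},\qquad\kappa=-\ell N\PP.\label{kappa}
\end{equation}
We will prove that \textit{for every $s_0>0$}
\begin{equation}
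\lim_{\varepsilon\to0}\ \sup_{0\le t\le s_0/\varepsilon}
\Big|\langle\Omega|e^{-iHt}|\Omega\rangle-e^{-i(E_0+\varepsilon\kappa)t}\Big|=0.
\label{law}
\end{equation}
This interval covers any fixed number of lifetimes.

Put $z=E_0+\varepsilon w$. It is sufficient to show that
\begin{equation}
\varepsilon\,\langle\Omega|(H-z)^{-1}|\Omega\rangle\to\frac1{\kappa-w}
\qquad\text{for each }w\text{ with }\im w>0.\label{goal}
\end{equation}
Indeed, the left side is the Stieltjes transform of the spectral distribution
of $(H-E_0)/\varepsilon$ in the state $\Omega$. Since $\im\kappa<0$, the right
side is the transform of a normalized Breit--Wigner distribution. Convergence
of these transforms implies weak convergence of the probability measures. This
in turn implies locally uniform convergence of their Fourier transforms, which
is (\ref{law}).

To prove (\ref{goal}) we add a weak absorbing potential, show that it does not
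change the limit, and evaluate the limit in its presence. From now on $C$ may
depend on $N,b,\lambda,w$, but not on $\varepsilon$ or on the absorption
strength $\eta$.

\medskip\textbf{The absorbing potential.} Let $\partial=\sum_x\partial_x$
generate homogeneous shifts of the field. The gradient energy is invariant
under them, and therefore
\begin{equation}
M\equiv\partial\VV+N\lambda b^3=F'\sum_x\mathbf 1_{q_x<0}+M_+,\label{M}
\end{equation}
where
\[
F'=F+\lambda b^3,\qquad
M_+=\lambda\sum_x\mathbf 1_{q_x>0}\big((q_x-b)^3+b^3\big).
\]
The function $M_+$ is nonnegative and locally Lipschitz, and $M\ge F$ outside
$D$. Physically, once any site has crossed the barrier, the total force on the
field points downhill. For $0\le\eta\le\eta_*\equiv\varepsilon^{7/5}$ we define
$\psi=\psi_\eta\in L^2$ and $g(\eta)$ by
\begin{equation}
(H-i\eta M-z)\,\psi=\varepsilon\,\Omega,\qquad g(\eta)=\int\Omega\,\psi.
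\label{psi}
\end{equation}
The left side of (\ref{goal}) is $g(0)$. Multiplication by $\chi\bar\psi$, with
a real weight $\chi$, gives
\begin{equation}
\int\chi\Big(\tfrac12|\nabla\psi|^2+(\VV-i\eta M-z)|\psi|^2\Big)
+\frac12\int\bar\psi\,\nabla\chi\cdot\nabla\psi
=\varepsilon\int\chi\bar\psi\,\Omega.\label{id}
\end{equation}

Let us check that these manipulations are legitimate. A solution of (\ref{psi})
is obtained as a weak limit of Dirichlet solutions in large balls, whose norms
are at most $1/\im w$. Put $Q=1+|q|$ and use (\ref{id}) with $\chi=Q^{2k}$
times the square of a cutoff, which is then removed. The real part bounds
$\|Q^k\nabla\psi\|$ in terms of $\|Q^{k+1/2}\psi\|$. The imaginary part bounds
$\|Q^k\psi\|$ in terms of $\|Q^{k-1}\nabla\psi\|$. By iteration $\psi$,
$\nabla\psi$ and, through the equation, the second derivatives are square
integrable with every polynomial weight. At fixed $\varepsilon$ this holds
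uniformly in $\eta$. All integrations by parts below are thereby justified.
The same argument applied to a difference of solutions gives uniqueness and
$\|\psi_\eta-\psi_{\eta'}\|\le|\eta-\eta'|\,\|M\psi_{\eta'}\|/\im z$. Finally,
we multiply the equations for $\psi_\eta$ and $\psi_{\eta'}$ by each other's
solution and subtract. In the limit $\eta'\to\eta$ we get
\begin{equation}
g'(\eta)=\frac i\varepsilon\int M\psi^2.\label{gprime}
\end{equation}
Note that this contains $\psi^2$ and not $|\psi|^2$.

\medskip\textbf{Bounds on the escaped wave.} For $0<\eta\le\eta_*$ and small
$\varepsilon$ put
\[
\mu=\varepsilon^4/\eta,\qquad T=\sqrt\mu/\eta\ge1.
\]
The imaginary part of (\ref{id}) with $\chi=1$ gives
\begin{equation}
\|\psi\|\le C,\qquad\eta\int M|\psi|^2\le C\varepsilon,\qquad
\int_{D^c}|\psi|^2\le C\mu.\label{b1}
\end{equation}
The imaginary part with $\chi=r$, which vanishes in $D$, gives
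$\eta F\int r|\psi|^2\le C\sqrt\mu\,\|\nabla\psi\|$. Substituting this into the
real part with $\chi=1$ we find
\begin{equation}
\int\big(|\nabla\psi|^2+W|\psi|^2\big)\le CT^2.\label{b2}
\end{equation}
Since $|\nabla M_+|\le C\sqrt W$, the imaginary part with $\chi=M_+$ gives
$\eta\|M_+\psi\|^2\le CT^2$, and hence
\begin{equation}
\eta\|M\psi\|\le C\big(\eta F\sqrt\mu+T\big).\label{b3}
\end{equation}
Near $D$ we need a better estimate. Let $\theta=\max(1-r/\varepsilon,0)$. On
its support both $Fr$ and $|\nabla\theta|^2$ are at most $C/\varepsilon^2$, and
both vanish in $D$. The real part with $\chi=\theta^2$ thus gives
\begin{equation}
\int\theta^2\big(|\nabla\psi|^2+W|\psi|^2\big)
\le C\big(1+\mu/\varepsilon^2\big).\label{b4}
\end{equation}

Next we show that the wave does not concentrate at the kink. For a given site
$x$ let $\nabla'$ be the gradient in the other variables, and define
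\[
j_x(s)=\int_{q_x=s}|\psi|^2,\qquad
J(s)=\int_{q_x=s}\Big(\tfrac12|\partial_x\psi|^2-\tfrac12|\nabla'\psi|^2
-(\VV-\re z)|\psi|^2\Big),
\]
where the integrals are over whole hyperplanes. With
$R=\varepsilon\Omega+i(\eta M+\im z)\psi$, equation (\ref{psi}) implies
\begin{align*}
J'&=-\int_{q_x=s}\big(\partial_x\VV\,|\psi|^2
+2\re(R\,\partial_x\bar\psi)\big),\\
j_x''&=4\int_{q_x=s}\big(|\partial_x\psi|^2-\varepsilon\,\Omega\re\psi\big)-4J.
\end{align*}
We have $|\partial_x\VV|\le C(1+W)+F\mathbf 1_{D^c}$. Integrating the first
relation from $-\infty$ and using (\ref{b1})--(\ref{b3}) we obtain
$|J|\le C\mu(F+\eta^{-2})$. The term with $\Omega$ in the second relation is at
most $4\varepsilon\int|\partial_x(\Omega\psi)|\le CT$. Therefore
$j_x''\ge-C\mu(F+\eta^{-2})$, and for $h>0$
\[
j_x(0)\le\frac1{2h}\int_{-h}^hj_x(s)\,ds+Ch^2\mu\,(F+\eta^{-2}).
\]
The part of the slab $|q_x|<h$ which lies outside $D$ contributes at most
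$C\mu$ to the integral. The shift $q_x\to q_x-h$ moves the remaining part out
of $D$, along segments on which $r\le h$. That part therefore contributes at
most $C\mu+2h^2\int_{r\le h}|\partial_x\psi|^2$. For $h\le\varepsilon/2$ we can
use (\ref{b4}), together with $h/\varepsilon^2\le1/h$ and $h^2F\le1/h$, to
conclude that
\[
\frac{j_x(0)}\mu\le C\Big(\frac1h+\frac h\mu+\frac{h^2}{\eta^2}\Big).
\]
The condition $\eta\le\varepsilon^{7/5}$ implies $1/\mu\le\eta^{-13/7}$. We
choose $h=\eta^{13/14}\le\varepsilon^{13/10}$ and arrive at
\begin{equation}
j_x(0)\le C\mu\,\eta^{-13/14}.\label{trace}
\end{equation}

\medskip\textbf{Removal of the absorption.} Multiply (\ref{psi}) by
$\partial\psi$, without complex conjugation, and integrate. The kinetic term
and the term with $z$ are total derivatives, so that
$\int(\partial\VV-i\eta\,\partial M)\psi^2=2\varepsilon\int\psi\,\partial\Omega$.
By (\ref{M}) this reads
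\[
\int M\psi^2=N\lambda b^3\!\int\psi^2+2\varepsilon\!\int\psi\,\partial\Omega
+i\eta\!\int(\partial M_+)\psi^2-i\eta F'\sum_x\int_{q_x=0}\psi^2.
\]
Since $|\partial M_+|\le C(1+M)$, the first three terms are bounded by
(\ref{b1}). In the last term $\eta F'\le C\varepsilon/\mu$, and (\ref{trace})
applies. From (\ref{gprime}) we get
$|g'(\eta)|\le C(\varepsilon^{-1}+\eta^{-13/14})$. This is integrable at
$\eta=0$, and
\begin{equation}
|g(\eta_*)-g(0)|\le C\varepsilon^{1/10}.\label{remove}
\end{equation}
Thus whatever returns from the unbounded region does not affect the limit.

\medskip\textbf{The boundary layer.} It remains to find the limit of
$g(\eta_*)$. Now $\mu=\varepsilon^{13/5}$, so by (\ref{b1}) and (\ref{b4}) the
functions $\theta\psi$ have bounded kinetic energy and bounded $\int W|\theta\psi|^2$,
while $\|\psi-\theta\psi\|\to0$. Any sequence $\varepsilon\to0$ therefore has a
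subsequence along which $\psi$ converges weakly. The limit has finite energy
and vanishes outside $D$, so it satisfies the Dirichlet condition. By
(\ref{psi}) it solves the eigenvalue equation with energy $E_0$ in $D$. The
ground state is nondegenerate, and hence the limit is $g_\infty\Omega$, where
$g_\infty$ is the limit of $g(\eta_*)$ along the subsequence.

To determine $g_\infty$ we construct a test function. Let
$\mathcal A(y)=\Ai(e^{2\pi i/3}y)$, which satisfies $\mathcal A''=y\mathcal A$
and $\mathcal A(0)/\mathcal A'(0)=\ell$. Put
$\delta=2\varepsilon^2\eta_*F'\simeq\varepsilon^{2/5}$ and
$\ell_\delta=\mathcal A(-i\delta)/\mathcal A'(-i\delta)$, so that
$\ell_\delta\to\ell$. The function
\[
B(q)=\begin{cases}
q+\varepsilon\ell_\delta,&q\ge0,\\
\varepsilon\,\mathcal A(q/\varepsilon-i\delta)/\mathcal A'(-i\delta),&q<0,
\end{cases}
\]
is continuously differentiable and solves
$-\frac12B''+\mathbf 1_{q<0}(Fq-i\eta_*F')B=0$. For $q=-\varepsilon y\le0$ we
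use the asymptotics of the Airy function and
$\im\frac23(y+i\delta)^{3/2}\ge\delta\sqrt y$. They give
\[
|B|\le C\varepsilon,\qquad
|B-qB'|\le C\varepsilon\,(1+y)^{5/4}e^{-\delta\sqrt y},
\]
and consequently
\begin{equation}
\int_{-\infty}^0|B-qB'|^2dq\le C\varepsilon^3\delta^{-7}\le C\varepsilon^{1/5}.
\label{airy}
\end{equation}
Our test function is $f=u\prod_xB(q_x)$. Using (\ref{u}) we find the exact
relation
\begin{multline}
(H-i\eta_*M-z)f=\sum_x\gamma_x\big(B(q_x)-q_xB'(q_x)\big)\prod_{y\ne x}B(q_y)\\
+\big(W-\widetilde W-i\eta_*M_+-\varepsilon w\big)f.\label{f}
\end{multline}
Outside $D$ the right side has norm at most $C\varepsilon^{1/10}$, by
(\ref{airy}) and the decay of $u$ and $\gamma_x$. Its integral against $\psi$
over $D^c$ is thus at most
$C\varepsilon^{1/10}\sqrt\mu=C\varepsilon^{7/5}=o(\varepsilon)$. Inside $D$ we
have $W=\widetilde W$ and $B-qB'=\varepsilon\ell_\delta$. Since
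$\eta_*/\varepsilon\to0$, the right side of (\ref{f}) divided by $\varepsilon$
converges in $L^2(D)$ to
$\ell\sum_x\gamma_x\prod_{y\ne x}q_y-w\Omega$. Moreover,
\[
\int_D\Omega\,\gamma_x\prod_{y\ne x}q_y
=\int_Du\,\partial_xu\prod_{y\ne x}q_y^2
=-\frac12\int_{q_x=0}(\partial_x\Omega)^2=-\PP.
\]
Equation (\ref{psi}) implies
$\int\psi\,(H-i\eta_*M-z)f=\varepsilon\int f\,\Omega$. Dividing by
$\varepsilon$ and passing to the limit we obtain $g_\infty(\kappa-w)=1$. The
result is the same for every subsequence. Together with (\ref{remove}) this
proves (\ref{goal}), and with it the decay law (\ref{law}).

Apart from translation invariance, the argument uses only that $K\ge0$ and that
$K$ annihilates constants. It therefore holds in every spatial dimension and
for every such discretization of the gradient energy.

\section{Implications}

\textbf{A)} $\lambda_-\to\infty$ (\textit{zero size instanton problem}). By
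(\ref{law}) the survival probability decays with the total rate
$-2\varepsilon\im\kappa/a$ in physical units. Dividing by the volume $Na^3$ we
obtain
\begin{equation}
\Gamma=c_0\,\lambda_-^{-1/3}\,\varphi_0^4\,\frac{\PP}{b^5},\label{rate}
\end{equation}
which by (\ref{HF}) is (\ref{main}). The two estimates (\ref{old}) scale as
$\lambda_-^2$ and $\lambda_-^0$. Neither describes the steep limit at any
lattice spacing. The drop acts as a hard wall displaced by the complex distance
$\varepsilon\ell$, and the leakage through it disappears with $\varepsilon$.

For $a^2\varphi_0^2\ge2\bar v$ the bound (\ref{Pup}) gives
\begin{equation}
\Gamma\le\frac{c_0e^2}{\bar v^3}\,\frac{\varphi_0^2}{a^2\lambda_-^{1/3}}\,
\exp\Big(-\frac{a^2\varphi_0^2}{2\bar v}\Big),\label{rateup}
\end{equation}
whose right side has a finite limit at infinite volume. In the weak coupling
regime (\ref{regime}) the exponent is attained:
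\begin{equation}
\Gamma=\frac{\varphi_0^4}{\lambda_-^{1/3}}
\exp\Big[-\big(1+o(1)\big)\frac{a^2\varphi_0^2}{2G}\Big],\qquad
\frac1{2G}\approx2.2.
\end{equation}
The exponential is the Gaussian probability for the vacuum fluctuation at one
site to reach the top of the barrier. Factors of this kind have been used
heuristically to estimate decay rates \cite{Linde}.

\medskip\textbf{B)} \textit{Arbitrary slope and a second minimum.} It was also
noted in \cite{MRS1} that a sharp second minimum appears to change the Coleman
rate from infinity to zero. The following bound is insensitive to such
modifications. Let $b\ge2$ and $N^{-2}\le\lambda\le1$. Replace (\ref{V}) for
$\varphi<0$ by \emph{any} locally bounded function, and let $H$ be any
self-adjoint extension of the resulting Hamiltonian. Then, for $t\ge0$ and with
an absolute constant $C$,
\begin{equation}
\big\|e^{-iHt}\Phi-e^{-iE_+t}\Phi\big\|\le CN\,(1+b^2t)\,e^{-b^2/4\bar v}.
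\label{uniform}
\end{equation}

To prove this, take a smooth function $c$ which rises from $0$ at $-b$ to $1$
at $-b+1/b$, with $n$-th derivative of order $b^n$. Set
$\Psi=\Phi\prod_xc(\xi_x)$. Under our assumptions $\bar v$ lies between two
positive constants, so $\Prob(\xi_x<-b+1/b)\le Ce^{-b^2/2\bar v}$. Hence
$\|\Phi-\Psi\|^2\le CNe^{-b^2/2\bar v}$. As $\Psi$ vanishes outside $D$, we have
$H\Psi=H_+\Psi$ and
\[
\|(H-E_+)\Psi\|\le\sum_x\Big(\tfrac12\|c''(\xi_x)\Phi\|
+\|c'(\xi_x)\partial_x\Phi\|\Big).
\]
Define $A$ by $A'=c'^2$ and $A=0$ for $\xi>-b+1/b$, so that $|A|\le Cb$ and
$|A'''|\le Cb^4$. Multiplying the equation for $\Phi$ by
$A\,\partial_x\Phi+\frac12A'\Phi$ and integrating we obtain
\[
\|c'\partial_x\Phi\|^2=\tfrac14\langle A'''\rangle
+\langle A\,\partial_xW_+\rangle.
\]
The Gaussian tail bound gives
$\langle|\partial_xW_+|^n\rangle^{1/n}\le Cn^{3/2}$ for $n\ge1$. H\"older's
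inequality with $n=b^2$ then bounds the right side by $Cb^4e^{-b^2/2\bar v}$.
The same bound holds for $\|c''\Phi\|^2$. Now (\ref{uniform}) follows from
$\|(e^{-iHt}-e^{-iE_+t})\Psi\|\le t\,\|(H-E_+)\Psi\|$.

Thus, if $N\ll e^{b^2/4\bar v}$, no potential beyond the barrier can make the
decay instantaneous. This establishes the qualitative conclusion of \cite{MRS1}
in the regularized theory, for every slope and with or without a second
minimum. The bound (\ref{uniform}) is not meant to be sharp.

\medskip\textbf{C)} \textit{Dependence on the cutoff.} For $a$ of order
$1/\varphi_0$, which is the minimal bubble size of \cite{MRS1}, the exponent in
(\ref{rateup}) is of order unity, as it is in $\Gamma_{\rm core}$. However, the
coefficient in (\ref{rate}) does not saturate at this scale. For
$b,\lambda\le1$ a product trial state gives $E_0\le CN$. Hardy's inequality
then gives $\langle q_x^{-2}\rangle_\Omega\le8E_0/N$, and hence
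$\langle q_x^3\rangle_\Omega\ge c_1$ for an absolute constant $c_1>0$. For
$q\ge0$ we have $(q-b)^3+b^3-\frac14q^3=3q(\frac12q-b)^2\ge0$, so that
\[
\PP\ge\lambda\big(\tfrac14c_1-b^3\big).
\]
The coefficient of $\lambda_-^{-1/3}$ therefore grows at least as $a^{-5}$ when
$a\to0$. In the steep limit the fluctuations do not replace an ultraviolet
completion, in line with the criticism in \cite{EH}.

\medskip\textbf{Remarks on the range of validity.} The limit (\ref{law}) is
taken at fixed spacing and volume. Our bounds on its coefficient are uniform in
the volume, but we have not proved that the limits $\lambda_-\to\infty$ and
$N\to\infty$ commute. We have not estimated the speed of convergence or
examined regulators other than a lattice. Heuristically, for $b\gg1$ reflection
sets in when $\varepsilon$ is shorter than the length $2G/b$ on which $\Phi$
decays near the wall. This gives $\lambda_-\gg1/(16G^3)\approx5$ independently
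of $a$, which is the regime where \cite{MRS1} found the Coleman instanton
unreliable.

\section{Conclusions}

We have determined how the false vacuum decays in a very steep linear unbounded
potential, using the unitary evolution of the lattice theory. The survival
probability is asymptotically exponential, with the rate (\ref{main}), which is
fixed entirely by the Hamiltonian and involves no matching parameter $\sigma$.
The new instantons of \cite{MRS1} suggested that the rate stays finite as the
slope grows. We have shown that at every fixed cutoff and volume it in fact
tends to zero as $\lambda_-^{-1/3}$. The coefficient is given by the force which the
false vacuum exerts on a hard wall at the top of the barrier, and at weak
coupling its exponent is $a^2\varphi_0^2/2G$.

\begin{thebibliography}{99}
\bibitem{Kobzarev} I.~Yu.~Kobzarev, L.~B.~Okun and M.~B.~Voloshin,
Sov. J. Nucl. Phys. \textbf{20} (1975) 644.
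\bibitem{Coleman} S.~Coleman, Phys. Rev. D \textbf{15} (1977) 2929.
\bibitem{MRS1} V.~F.~Mukhanov, E.~Rabinovici and A.~S.~Sorin, \textit{Quantum
Fluctuations and New Instantons I: Linear Unbounded Potential},
arXiv:2009.12445.
\bibitem{MRS2} V.~F.~Mukhanov, E.~Rabinovici and A.~S.~Sorin, \textit{Quantum
Fluctuations and New Instantons II: Quartic Unbounded Potential},
arXiv:2009.12444.
\bibitem{MS} V.~F.~Mukhanov and A.~S.~Sorin, \textit{Instantons with Quantum
Core}, arXiv:2105.01996; \textit{Instantons: thick-wall approximation},
arXiv:2206.13994.
\bibitem{EH} J.~R.~Espinosa and J.~Huertas, \textit{Pseudo-Bounces vs. New
Instantons}, arXiv:2106.04541.
\bibitem{Espinosa} J.~R.~Espinosa, \textit{Tunneling Without Bounce},
arXiv:1908.01730.
\bibitem{GGLT} P.~L.~Garrido, S.~Goldstein, J.~Lukkarinen and R.~Tumulka,
\textit{Paradoxical Reflection in Quantum Mechanics}, arXiv:0808.0610.
\bibitem{Mourre} E.~Mourre, Commun. Math. Phys. \textbf{78} (1981) 391.
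\bibitem{wall} J.~Bricmont, A.~El~Mellouki and J.~Fr\"ohlich, J. Stat. Phys.
\textbf{42} (1986) 743; E.~Bolthausen, J.-D.~Deuschel and O.~Zeitouni, Commun.
Math. Phys. \textbf{170} (1995) 417.
\bibitem{RS} M.~Reed and B.~Simon, \textit{Methods of Modern Mathematical
Physics}, Vol.~II, Ch.~X, and Vol.~IV, Ch.~XIII (Academic Press, 1975, 1978).
\bibitem{Simon} B.~Simon, \textit{The $P(\phi)_2$ Euclidean (Quantum) Field
Theory}, Chs.~VIII and IX (Princeton University Press, 1974).
\bibitem{Newman} C.~M.~Newman, Commun. Math. Phys. \textbf{41} (1975) 1.
\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, J. Funct. Anal. \textbf{22} (1976)
366.
\bibitem{Linde} A.~D.~Linde, Nucl. Phys. B \textbf{372} (1992) 421; H.~Huang
and L.~H.~Ford, \textit{Vacuum Decay Induced by Quantum Fluctuations},
arXiv:2005.08355.
\end{thebibliography}

\end{document}
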